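\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\SS{{\mathbb S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Half-integer fluxes]{Eigenvalue multiplicities and half-integer Aharonov--Bohm fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest possible multiplicity of the ground state of a Schr\"odinger operator on a plane domain with $h$ holes, each carrying a half-integer magnetic flux. It equals $\lceil h/2\rceil+1$, about one half of the bound of Helffer, Hoffmann-Ostenhof, Hoffmann-Ostenhof and Owen. We also treat the higher eigenvalues on a sphere with $n$ half-integer solenoids. The largest multiplicity of $\lambda_k$ lies between $k+\frac n2+1$ and $k+n+1$, so it is asymptotic to $k$ for every fixed $n$.
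\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^2$ be a bounded smooth domain with $h$ holes, let $A$ be a smooth real closed $1$-form on $\overline\Omega$, and let $V$ be a smooth real function on $\overline\Omega$. We study the multiple eigenvalues of the Aharonov--Bohm operator
$$H_{A,V}=(d-iA)^*(d-iA)-V$$
with Dirichlet or Neumann boundary conditions. Its eigenvalues are written
$$\lambda_0\leq\lambda_1\leq\dots\leq\lambda_k\leq\dots$$
They depend on $A$ only through the fluxes $\frac1{2\pi}\oint A$ around the holes, taken modulo the integers.

When all the fluxes are integers, $\lambda_0$ is simple. At the other extreme, Colin de Verdi\`ere and Torki \cite{CT} showed that a magnetic field on the sphere can give the ground state any multiplicity. Half-integer fluxes lie between these cases. The operator is then real in a suitable gauge, and its ground states have nodal lines (see \cite{BR,HHOO}). Helffer, M.~and T.~Hoffmann-Ostenhof and Owen \cite{HHOO} proved that if every hole has flux $\frac12$, the multiplicity $m$ of $\lambda_0$ satisfies
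\begin{equation}\label{hhoo}
m\leq 2\quad(h=1,2),\qquad m\leq 2\lceil h/2\rceil-1\quad(h\geq3).
\end{equation}
The true growth of the maximal multiplicity with the number of holes was left open.

For higher eigenvalues the model is a Schr\"odinger operator on $\SS^2$ without flux. Following Cheng \cite{Ch} and Besson \cite{Be}, Nadirashvili \cite{Na} bounded the multiplicity of $\lambda_k$ by $2k+1$. For $k\geq2$ this was lowered to $2k-1$ in \cite{HHN}. The corresponding operators with half-integer solenoids on $\SS^2$ also arise in the study of $\mathbb Z/2$ harmonic forms (see \cite{TW}).

Two questions therefore present themselves:
\begin{itemize}
\item What is the maximal multiplicity of $\lambda_0$ for a given number of half-integer fluxes?
\item How fast can the multiplicity of $\lambda_k$ grow with $k$ when this number is fixed?
\end{itemize}

We answer both. The maximum in the first question is $\lceil h/2\rceil+1$, so \eqref{hhoo} is sharp exactly when $h\leq4$. On the sphere with point solenoids, the answer to the second is $k+O(1)$.

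Several of our tools are classical. Stratifying an eigenspace by the topology of nodal domains, and then applying the Borsuk--Ulam theorem, is an idea of S\'evennec \cite{Se}. Correcting a singular model by transversality is the method of Colin de Verdi\`ere \cite{CdV}. For higher eigenvalues we use Moutard's transformation, in the iterated form that goes back to Athorne and Nimmo \cite{AN}. Taimanov and Tsarev \cite{TT} used the double transformation to produce nonsingular potentials.

The work closest to our second result is a recent preprint of Chen, Long and Zhang \cite{CLZ}. They prove the sharp bound $k+1$, for $k\geq2$, on the sphere without flux. They too work with pairs of eigenfunctions, and we claim no priority for that point of view. The proofs below do not depend on their theorem.

\section{Notations and results}

Let $P\subset\SS^2$ be a set of $n\geq2$ points, with $n$ even. Choose a conformal coordinate $z$ in which $P=\{p_1,\dots,p_{n-1},\infty\}$. The double cover of $\SS^2$ branched over $P$ is the compact Riemann surface
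$$\Sigma:\quad y^2=(z-p_1)\cdots(z-p_{n-1})$$
of genus $\gamma=\frac n2-1$. Its involution $\iota(z,y)=(z,-y)$ fixes the $n$ branch points and acts by $-1$ on $H_1(\Sigma;\RR)$. The words \emph{even} and \emph{odd} refer to $\iota$. We fix a smooth even conformal metric on $\Sigma$ and write $\Delta=\operatorname{div}\nabla$.

A \emph{potential} is a real even function $V$ that belongs to $L^p(\Sigma)$ for some $p>1$. We denote by $\ind V$ and $\nul V$ the index and the nullity of the form
\begin{equation}\label{form}
Q_V(f)=\int_\Sigma |df|^2-Vf^2
\end{equation}
on the real \emph{odd} functions of $H^1(\Sigma)$. Elements of its kernel are called null functions.

Given a smooth metric and a smooth potential on $\SS^2$, the Schr\"odinger operator with half-integer solenoids at $P$ is their pull-back acting on odd functions. This is the Friedrichs extension. The Dirichlet integral is conformally invariant. Hence the multiplicity of $\lambda_k$ equals $\nul V$ for some potential $V$ with $\ind V\leq k$.

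The same description applies to a plane domain $\Omega$ whose fluxes lie in $\frac12\mathbb Z$. Suppose that $\ell\geq1$ of them are not integers. Let $P$ consist of one point in each of these holes, together with the point at infinity if $\ell$ is odd. Thus $n=2\lceil\ell/2\rceil$. On the preimage $\widehat\Omega\subset\Sigma$ of $\Omega$ we have $A=d\theta$, where $e^{i\theta}$ is single valued and odd. Multiplication by $e^{-i\theta}$ identifies $H_{A,V}$ with the complexification of a real Schr\"odinger operator on the odd functions of $\widehat\Omega$.

Our first result concerns ground states.

\begin{theorem}\label{main1}
Suppose that the fluxes of $A$ lie in $\frac12\mathbb Z$ and that $\ell\geq1$ of them are not integers. Then, with Dirichlet or Neumann conditions, the lowest eigenvalue of $H_{A,V}$ has multiplicity at most
$$\lceil \ell/2\rceil+1.$$
For every $h\geq1$ and for either boundary condition, equality holds for some smooth $V$ on some domain with $h$ circular holes, each of flux $\frac12$.
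\end{theorem}

The second concerns the whole spectrum.

\begin{theorem}\label{main2}
Let $k\geq0$ and let $n\geq2$ be even. For every smooth metric and potential on $\SS^2$ and every set of $n$ half-integer solenoids, the multiplicity of $\lambda_k$ is at most
$$k+n+1.$$
If the solenoids lie on a circle of the round sphere, there is a smooth potential for which the multiplicity of $\lambda_k$ is at least
$$k+\frac n2+1.$$
\end{theorem}

\begin{remark}
For $k\geq1$ we do not determine the exact maximum, since the two bounds differ by $n/2$. We expect the lower one to be correct, as it is for $k=0$.
\end{remark}

The argument has three parts.
\begin{enumerate}
\item We distinguish a ground state $f$ from $-f$ by the winding of $y$ on the set $\{f>0\}$.
\item To a pair of eigenfunctions we attach a stream function. Its maxima are controlled by the index, and a degenerate maximum allows us to lower the index.
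\item We build examples from resonant dipoles placed on the real axis at an angle $\pi/4$ to it. Their interaction matrix has rank at most $\gamma$.
\end{enumerate}

\section{Nodal domains and stream functions}

\subsection{The positive set of a ground state}

In this subsection $E$ is the real space of odd ground states on $\widehat\Omega$. For $f\in E\setminus\{0\}$ put $D_f=\{f>0\}$, so that $D_{-f}=\iota D_f$.

The set $D_f$ is connected, by Courant's argument. Indeed, if $D$ is a component, the function equal to $f$ on $D\cup\iota D$ and to zero elsewhere minimizes the Rayleigh quotient. It is thus an eigenfunction, and it equals $f$ by unique continuation.

Let $H_f$ be the image of $H_1(D_f;\RR)$ in $H_1(\Sigma;\RR)$.

\begin{lemma}\label{winding}
We have $\dim H_f\leq\gamma$. For cycles $c$ in $D_f$, the formula
$$w_f([c])=\int_c d\arg y$$
defines a linear functional $w_f$ on $H_f$. Moreover $H_{-f}=H_f$ and $w_{-f}=-w_f$. If $f'$ is close to $f$, then $H_{f'}\supset H_f$ and $w_{f'}$ extends $w_f$.
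\end{lemma}

\begin{proof}
If $c,c'$ are cycles in $D_f$, then $c$ and $\iota c'$ are disjoint. Hence $c\cdot c'=-c\cdot\iota c'=0$. So $H_f$ is isotropic and has dimension at most $\gamma$.

Suppose that a nonzero piecewise smooth cycle $c$ in $D_f$, with support $|c|$, bounds a real $2$-chain in $\Sigma$. The multiplicity $\mu$ of this chain is locally constant on $\Sigma\setminus|c|$. By the residue theorem,
$$\int_c d\arg y=2\pi\sum_p\mu(p)\operatorname{ord}_py,$$
where $p$ runs over the branch points. Join $z(p)$ to $z(|c|)$ by a path that avoids the other points of $P$, and stop it when it first meets $z(|c|)$. One of its two lifts ends on $\iota|c|$, and that lift misses $|c|$. The set $\iota D_f$ is connected and also misses $|c|$. Therefore $\mu$ takes the same value at all the branch points. The orders of $y$ add up to zero, so the integral vanishes and $w_f$ is well defined.

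The involution preserves $d\arg y$ and acts by $-1$ on homology. This gives the formulas for $-f$. Finally, $H_f$ is generated by finitely many compact cycles, and they remain in $D_{f'}$ when $f'$ is close to $f$.
\end{proof}

\begin{lemma}\label{phase}
On the set $\{f\in E\setminus\{0\}: w_f=0\}$ there is a continuous map $\Theta$ to the unit circle such that $\Theta(-f)=-\Theta(f)$.
\end{lemma}

\begin{proof}
Fix a nonzero even function $\chi\geq0$ in $C_c(\widehat\Omega)$ and put
$$\beta_f=\big(\chi f-\tfrac12\max\chi f\big)_+.$$
The maximum is positive, by oddness and unique continuation. So $\beta_f$ is nonzero and has compact support in $D_f$.

If $w_f=0$, then $\arg y$ has a continuous branch on the connected set $D_f$, unique up to $2\pi\mathbb Z$. Define
$$\Theta(f)=\exp\Big(i\int\beta_f\arg y\Big/\int\beta_f\Big).$$
For $f'$ near $f$, the support of $\beta_{f'}$ stays in a fixed compact connected subset of $D_f\cap D_{f'}$. Hence $\Theta$ is continuous. It is odd because $\beta_{-f}=\beta_f\circ\iota$ and $y\circ\iota=-y$.
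\end{proof}

\subsection{Maxima of the stream function}

In the rest of this section $V$ is a potential on $\Sigma$ and $E$ is its space of null functions. We may assume $1<p<2$. Then $E\subset W^{2,p}\subset W^{1,q}$ with $q>2$.

We first recall the local behaviour of null functions. Let $\zeta$ be a holomorphic coordinate centred at a point $x$, and put $r=|\zeta|$. At a branch point we take $\zeta$ odd. On a small disc there is a positive solution $\rho\in W^{2,p}$ of $\Delta\rho+V\rho=0$ with $\rho(x)=1$. For $f\in E$, the real function $v=f/\rho$ satisfies $\operatorname{div}(\rho^2\nabla v)=0$. Hence
$$|\bar\partial(\partial v)|\leq|\nabla\log\rho|\,|\partial v|,\qquad \nabla\log\rho\in L^q.$$
By the similarity principle \cite[Ch.~III]{Ve}, $\partial v$ is the product of a holomorphic function and a nonvanishing H\"older function. Thus $v\in C^{1,\alpha}$ for some $\alpha\in(0,1)$. If $f\neq0$, there is a nonzero homogeneous harmonic polynomial $F$, of some degree $a\geq0$, such that
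\begin{equation}\label{lead}
v=F+O(r^{a+\alpha}),\qquad dv=dF+O(r^{a-1+\alpha}).
\end{equation}
At a zero of $f$ the differential $df=\rho\,dv$ exists.

For $f,g\in E$ the form $*(f\,dg-g\,df)$ is closed and even, so it is exact. We call an even primitive $\omega$ a \emph{stream function} of $(f,g)$. It does not change when an element of $SL_2(\RR)$ acts on the pair. We write $\Max\omega$ for the set of its global maximum points.

\begin{lemma}\label{max}
Let $f,g\in E$ be linearly independent and let $x\in\Max\omega$. There are an integer $m\geq1$ and a number $c>0$ such that, after the action of an element of $SL_2(\RR)$,
$$f+ig=c\,\zeta^m+O(r^{m+\alpha}),\qquad \omega(x)-\omega=\tfrac12c^2r^{2m}+O(r^{2m+\alpha}).$$
In particular $\Max\omega$ is finite.
\end{lemma}

\begin{proof}
After subtracting a multiple of $f$ from $g$, we may assume that their leading terms $F,G$ in \eqref{lead} are linearly independent. Let $a,b$ be the degrees. In polar coordinates,
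$$\omega(x)-\omega=\frac{F\,\partial_\theta G-G\,\partial_\theta F}{a+b}+O(r^{a+b+\alpha}).$$
The numerator is not identically zero. If $a\neq b$, it has mean zero on circles and so changes sign, which is impossible at a maximum. Hence $a=b=m\geq1$, and the numerator is a positive multiple of $r^{2m}$. So $(F,G)$ is a positively oriented basis of the plane spanned by $\re\zeta^m$ and $\im\zeta^m$.
\end{proof}

We call $m$ the \emph{order} of the maximum. The maximum is \emph{simple} if $m=1$ and \emph{multiple} otherwise. At a simple maximum the function $u=f+ig$ vanishes and has positive Jacobian, so
\begin{equation}\label{jac}
|\partial u(x)|>|\bar\partial u(x)|.
\end{equation}
This holds without the $SL_2(\RR)$ normalization.

Let $\Phi$ be a column vector whose entries form a basis of $E$. Let $S$ be a skew matrix of stream functions, so that
$$dS=\Phi\,{*d}\Phi^T-{*d}\Phi\,\Phi^T.$$
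The following form of Moutard's transformation is proved in the Appendix.

\begin{lemma}\label{moutard}
Let $C$ be a constant real skew matrix. Suppose that $R=I+SC$ is invertible on a connected open set. On that set put
$$\Phi^C=R^{-1}\Phi,\qquad S^C=R^{-1}S,\qquad V^C=V+\Delta\log|\det R|.$$
The entries of $\Phi^C$ are linearly independent solutions of $\Delta u+V^Cu=0$, and $S^C$ is a matrix of stream functions for them. If $R$ is invertible on all of $\Sigma$, then $V^C$ is a potential and $\nul V^C=\nul V$.
\end{lemma}

Along an $L^p$-continuous path of potentials with constant nullity, the index is constant as well. We combine this with Lemma \ref{moutard} to concentrate negative directions at the maxima.

\begin{lemma}\label{extract}
Let $f,g\in E$ be linearly independent, and normalize $\omega$ by $\max\omega=0$. Put $\tau=-\omega$. The function
$$V_0=V+2\Delta\log\tau,$$
defined off $\Max\omega$, is a potential, and the following hold.
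\begin{enumerate}
\item Let $j_1$ be the number of $\iota$-orbits of simple maxima that are not branch points. Let $j_2$ be the number of orbits of multiple maxima. Then
$$\ind V\geq\ind V_0+j_1+2j_2.$$
\item Let $E'\subset E$ be a subspace containing $f$ and $g$. Suppose that for every $e\in E'$ the stream functions of $(f,e)$ and $(g,e)$ are constant on $\Max\omega$. Then
$$\nul V_0\geq\dim E'-2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d{*d}\tau=2\,df\wedge dg$. Near a maximum of order $m$, both $\Delta\tau/\tau$ and $|d\tau|^2/\tau^2$ have leading term $4m^2/r^2$ in the coordinate $\zeta$. By \eqref{lead},
$$\Delta\log\tau=O\big(r^{\alpha-2}+r^{-1}|\nabla\rho|\big).$$
This lies in $L^{p'}$ for some $p'>1$, so $V_0$ is a potential.

Choose $\Phi$ with first entries $f,g$. For $\varepsilon\geq0$, fix the additive constant of $S_{12}$ by $S_{12}=\omega+1-\varepsilon$. Let $C_{12}=-C_{21}=1$, and let the other entries of $C$ vanish. Then $\det R=(\tau+\varepsilon)^2$, and Lemma \ref{moutard} gives the potential
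$$V_\varepsilon=V+2\Delta\log(\tau+\varepsilon)$$
together with the solutions
\begin{equation}\label{psi}
\Phi_i+\frac{S_{i2}f-S_{i1}g}{\tau+\varepsilon},\qquad i\geq3.
\end{equation}
As $\varepsilon\to\infty$ we have $V_\varepsilon\to V$ in $L^p$. Hence $\ind V_\varepsilon=\ind V$ for every $\varepsilon>0$.

We now let $\varepsilon\to0$. Points have zero capacity, so $Q_{V_0}$ has a negative space of dimension $\ind V_0$ made of smooth odd functions that vanish near $\Max\omega$. This space remains negative for $Q_{V_\varepsilon}$ when $\varepsilon$ is small.

At a maximum of order $m$, define $\delta$ by $c^2\delta^{2m}=2\varepsilon$. Let $F\in C_c^\infty(\CC)$. Moving the Laplacian from $\log(1+\tau/\varepsilon)$ onto $F(\zeta/\delta)^2$, we find
$$Q_{V_\varepsilon}\big(F(\zeta/\delta)\big)\longrightarrow\int_\CC|dF|^2-\frac{8m^2r^{2m-2}}{(1+r^{2m})^2}F^2.$$
The limit is the form of $-\Delta-2$ for the pull-back of the round metric by $\zeta^m$. The constants have eigenvalue $0$ for this metric. The real and imaginary parts of $\zeta(1+r^{2m})^{-1/m}$ have eigenvalue $\frac1m(1+\frac1m)$, which is less than $2$ when $m\geq2$.

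After a radial logarithmic cut-off at infinity, we obtain one negative direction for every $m$. When $m\geq2$ we also obtain a negative plane of functions that are odd in $\zeta$. At a branch point we use only this plane. At any other maximum we extend the functions to the opposite sheet by oddness. For small $\varepsilon$, the supports attached to different orbits are disjoint from one another and from the support of the first negative space. This proves (1).

For (2), choose the basis so that its first $\dim E'$ entries span $E'$. For $3\leq i\leq\dim E'$, normalize $S_{i1}$ and $S_{i2}$ to vanish on $\Max\omega$. By \eqref{lead} they are $O(r^m)$ at a maximum of order $m$. The functions \eqref{psi} with $\varepsilon=0$ are therefore bounded, and their singularities are removable. They are odd, and they are linearly independent by Lemma \ref{moutard}.
\end{proof}

\subsection{Removing a multiple maximum}

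In Lemma \ref{extract}, each additional simple maximum may cost two null functions while lowering the index by only one. We now show that the maxima for which this happens can be pushed down beforehand.

\begin{pro}\label{reduce}
Suppose that the stream function of an independent pair in $E$ has a multiple maximum, and that no branch point is a simple maximum of it. Then there is a potential $V'$ with
$$\ind V'<\ind V,\qquad \nul V'-\ind V'\geq\nul V-\ind V.$$
\end{pro}

\begin{proof}
Let $(f,g)$ be the pair. Let $x_0,\dots,x_j$ represent the orbits in $\Max\omega$, with $x_0$ multiple. Choose $\Phi$ with first entries $f,g$, normalize $S(x_0)=0$, and take $\omega=S_{12}$. We regard $S(x)$ as a skew bilinear form $S_x$ on $E$. Define
$$\pi_i:E\to\RR^2,\qquad \pi_i(e)=\big(S_{x_i}(f,e),S_{x_i}(g,e)\big).$$
These maps vanish on $f$ and $g$, and $\pi_0=0$.

For $J\subset\{1,\dots,j\}$ put $E_J=\bigcap_{i\in J}\ker\pi_i$. Choose $J$ maximal with the property
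$$\operatorname{codim}E_J\leq|J|.$$
Such a set exists, since the empty set has this property.

We claim that the $2$-forms $\det(\pi_ie,\pi_ie')$, $i\in\{1,\dots,j\}\setminus J$, satisfy no nontrivial linear relation on $E_J$ with nonnegative coefficients. Suppose that such a relation has support $J'$. Then the image of $E_J$ in $\bigoplus_{i\in J'}\RR^2$ is isotropic for a symplectic form, so it has dimension at most $|J'|$. The set $J\cup J'$ then contradicts the maximality of $J$.

Identify $\Lambda^2E$ with the skew matrices. For $C=e\wedge e'$ we have
$$(SCS)_{12}(x_i)=-\det(\pi_ie,\pi_ie').$$
By the claim and the Hahn--Banach theorem, there is $C\in\Lambda^2E_J$ such that
\begin{equation}\label{push}
(SCS)_{12}(x_i)>0\qquad\text{for all } i\notin J\cup\{0\}.
\end{equation}

Apply Lemma \ref{moutard} with the matrix $tC$, for small $t>0$. The index and the nullity do not change. The first two new null functions have the stream function
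$$\omega_t=\omega-t(SCS)_{12}+t^2\big(SC\,S(I+tCS)^{-1}\,CS\big)_{12}.$$
Let $i\in J\cup\{0\}$, and let $m$ be the order of $x_i$. For $e\in E_J$, the functions $S_x(f,e)$ and $S_x(g,e)$ are $O(r^m)$ near $x_i$. Since $C\in\Lambda^2E_J$, both correction terms are $O(tr^{2m})$. Thus $\omega_t=(1+O(t))\,\omega$ near $x_i$. Near the remaining maxima $\omega_t<0$ by \eqref{push}. Away from $\Max\omega$ we have $\omega_t<0$ by continuity.

So $\Max\omega_t$ consists of the orbits of the $x_i$ with $i\in J\cup\{0\}$, and their orders are unchanged. At these points the first two rows of $SC$ vanish. Hence the first two rows of $S^{tC}$ and of $S$ agree there.

We can therefore apply Lemma \ref{extract} to $V^{tC}$, taking for $E'$ the subspace that corresponds to $E_J$. None of the maxima is a simple maximum at a branch point, and $x_0$ is multiple. The resulting potential $V'$ satisfies
$$\ind V'\leq\ind V-|J|-2,\qquad\nul V'\geq\nul V-|J|-2.$$
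This proves the proposition.
\end{proof}

\section{Construction of the potentials}

In this section $p_1,\dots,p_{n-1}$ are real. We take the metric of $\Sigma$ invariant under $\kappa(z,y)=(\bar z,\bar y)$.

Fix $k\geq0$ and distinct real numbers $x_1,\dots,x_k$ larger than all the $p_i$. Let $Z\subset\Sigma$ consist of the $n$ branch points and the $2k$ points above the $x_j$. We use the following local coordinates:
\begin{itemize}
\item $\zeta=y$ above $p_i$;
\item $\zeta=z^\gamma/y$ above $\infty$;
\item $\zeta=z-x_j$ at both points above $x_j$.
\end{itemize}
In each of them $\kappa$ is complex conjugation. We write $\partial_s$ for the derivative in the direction $e^{i\pi/4}$.

\subsection{The interaction matrix}

Let $\Pi$ be the orthogonal projection onto the constants. For a small even function $U\in C_c^\infty(\Sigma\setminus Z)$, let $G_U$ be the kernel of $(-\Delta-U+\Pi)^{-1}$. On odd functions this operator is the inverse of $-\Delta-U$. Near $(q,q')\in Z\times Z$ we have
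$$G_U(\zeta,\zeta')=-\frac{\delta_{qq'}}{2\pi}\log|\zeta-\zeta'|+\Gamma_{qq'}(\zeta,\zeta'),$$
where $\Gamma_{qq'}$ is smooth.

Let $\mathcal A$ be the space of real vectors $(a_q)_{q\in Z}$ with opposite entries at the two points above each $x_j$. Its dimension is $k+n$. Define a quadratic form $M(U)$ on $\mathcal A$ by
$$M(U)(a)=-\sum_{q,q'}a_qa_{q'}\,\partial_s\partial_{s'}\Gamma_{qq'}(0,0).$$

\begin{lemma}\label{bergman}
The form $M(0)$ is nonnegative and has rank at most $\gamma$.
\end{lemma}

\begin{proof}
We have
$$\partial_s\partial_{s'}\Gamma=2\re\big(i\,\partial_\zeta\partial_{\zeta'}\Gamma\big)+2\re\big(\partial_\zeta\partial_{\bar\zeta'}\Gamma\big).$$
For $U=0$, invariance under $\kappa$ shows that $\partial_\zeta\partial_{\zeta'}\Gamma(0,0)$ is real. So the first term vanishes.

The distribution $4\partial_\zeta\partial_{\bar\zeta'}G_0$ is the kernel of the orthogonal projection of the $(1,0)$-forms onto the forms $\partial u$. The orthogonal complement of the latter is the space of holomorphic forms. This gives the classical identity
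$$4\,\partial_\zeta\partial_{\bar\zeta'}\Gamma=-\sum_{l=1}^{\gamma}\varphi_l(\zeta)\overline{\varphi_l(\zeta')},$$
where the $\varphi_l\,d\zeta$ form an orthonormal basis of holomorphic forms. The basis can be chosen real with respect to $\kappa$, and then the values $\varphi_l(q)$ are real. Hence
$$M(0)(a)=\frac12\sum_{l=1}^\gamma\Big(\sum_qa_q\varphi_l(q)\Big)^2.$$
\end{proof}

\begin{lemma}\label{arnold}
There is a finite-dimensional space $\mathcal U$ of even functions in $C_c^\infty(\Sigma\setminus Z)$ such that $U\mapsto M(U)$ is a local diffeomorphism at $0$, from $\mathcal U$ to the quadratic forms on $\mathcal A$.
\end{lemma}

\begin{proof}
Put $f_a=\sum_qa_q\,\partial_{s'}G_0(\cdot,q)$. This function is odd, and it is harmonic off $Z$. The derivative of $M$ at $0$ sends $U$ to the form $a\mapsto-\int Uf_a^2$.

Let $f_1,\dots,f_{k+n}$ correspond to the basis of $\mathcal A$ indexed by the orbits in $Z$. To prove that the derivative is onto, it suffices to show that the even functions $f_if_j$, $i\leq j$, are linearly independent.

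Suppose that $\sum X_{ij}f_if_j=0$ with $X$ symmetric. At a point of the $i$-th orbit only $f_i$ is singular. Its singular part is a nonzero multiple of $s/r^2$, where $s=\re(e^{-i\pi/4}\zeta)$. The most singular term of the relation gives $X_{ii}=0$. The relation then shows that $sF/r^2$ is real analytic near the point, where
$$F=\sum_{j\neq i}X_{ij}f_j.$$
If $F\neq0$, its leading term is a nonzero harmonic polynomial divisible by $r^2$, and no such polynomial exists. So $F=0$, which gives $X_{ij}=0$ for every $j$.

Thus the derivative is onto. We choose $\mathcal U$ so that it is bijective.
\end{proof}

\subsection{Smoothing the dipoles}

Let $W\geq0$ be smooth and supported in the unit disc $\mathbb D$, and put $v=\sqrt W$. Let $K$ be the operator on $L^2(\mathbb D)$ with kernel
$$-\frac1{2\pi}v(\zeta)\log|\zeta-\zeta'|\,v(\zeta').$$

\begin{lemma}\label{model}
We can choose $W$, vanishing near $0$ and invariant under $\zeta\mapsto-\zeta$, and a unit vector $\phi$ with $\phi(-\zeta)=-\phi(\zeta)$, so that:
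\begin{enumerate}
\item $K\phi=\phi$;
\item $I-K$ is coercive on $\{v,\phi\}^\perp$;
\item $\int\zeta\,v\phi=\mu e^{i\pi/4}$ for some real $\mu\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=v_+^2+v_-^2$, where $v_\pm^2$ are copies of a fixed radial bump of unit mass, rescaled to radius $\delta$ and centred at $\pm\frac12e^{i\pi/4}$. As $\delta\to0$,
$$K=\frac{\log(1/\delta)}{2\pi}(v_+\otimes v_++v_-\otimes v_-)+O(1)$$
in operator norm. So for small $\delta$, the compression of $K$ to $v^\perp$ has a simple positive top eigenvalue. Its eigenvector $\phi$ is close to $(v_+-v_-)/\sqrt2$.

By simplicity, $\phi$ is odd under $\zeta\mapsto-\zeta$ and even under reflection in the line $\RR e^{i\pi/4}$. This gives (3). Oddness also gives $K\phi\perp v$, so $\phi$ is an eigenvector of $K$ itself. Finally, multiply $W$ by a constant to make the eigenvalue equal to $1$.
\end{proof}

Let $W_\varepsilon$ be the potential on $\Sigma$ whose measure is $\varepsilon^{-2}W(\zeta/\varepsilon)|d\zeta|^2$ near each point of $Z$, and zero elsewhere.

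\begin{pro}\label{construct}
For small $\varepsilon>0$ there is $U\in\mathcal U$ such that $V=U+W_\varepsilon$ satisfies
$$\ind V=k,\qquad\nul V\geq k+\frac n2+1.$$
Fix such an $\varepsilon$ and a finite subset of $\SS^2$. Remove from $\Sigma$ the preimages of sufficiently small discs centred at these points, and impose Dirichlet or Neumann conditions. Then the same conclusion holds, with another $U\in\mathcal U$.
\end{pro}

\begin{proof}
Let $\mathcal B\subset\mathcal U$ be a small closed ball centred at $0$, on which $M$ is a diffeomorphism onto its image and $Q_U$ is coercive. All estimates below are uniform in $U\in\mathcal B$.

By the Birman--Schwinger principle, $Q_V$ has the same index and nullity as the operator
$$T=I-W_\varepsilon^{1/2}G_UW_\varepsilon^{1/2}$$
on odd functions. After rescaling by $\varepsilon$, this operator acts on the $\iota$-odd part $\mathcal H$ of $\bigoplus_{q\in Z}L^2(\mathbb D)$. With $L=\frac1{2\pi}\log\frac1\varepsilon$, it takes the form
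$$T=\bigoplus_q\big(I-K-L\,v\otimes v\big)-\big[v(\zeta)\,\Gamma_{qq'}(\varepsilon\zeta,\varepsilon\zeta')\,v(\zeta')\big]_{q,q'}.$$

Split $\mathcal H$ orthogonally into three parts:
\begin{itemize}
\item $\mathcal H_1\cong\mathcal A$, the odd combinations of the copies of $\phi$;
\item $\mathcal H_2$, the odd combinations of the copies of $v$;
\item the remainder $\mathcal H_3$.
\end{itemize}
The space $\mathcal H_2$ has dimension $k$, since branch points do not contribute to it.

We have $T_{22}=-L\|v\|^2+O(1)$ and $T_{23}=O(1)$, while $T_{33}$ is uniformly coercive. So the compression of $T$ to $\mathcal H_2\oplus\mathcal H_3$ is invertible and has index $k$. Its inverse is bounded, and the $22$ block of that inverse is $O(1/L)$.

Now expand $\Gamma_{qq'}$ by Taylor's formula. Using $K\phi=\phi$, $\int v\phi=0$ and Lemma \ref{model}(3), we obtain
$$T_{21}=O(\varepsilon),\qquad T_{31}=O(\varepsilon^2),\qquad T_{11}=\varepsilon^2\mu^2M(U)+O(\varepsilon^3).$$
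The Schur complement of $T$ on $\mathcal H_1$ is therefore $\varepsilon^2\mu^2M_\varepsilon(U)$, where $M_\varepsilon$ is continuous and
$$M_\varepsilon(U)=M(U)+O(1/L).$$

The map $M$ has degree $\pm1$ on $\mathcal B$ at the value $M(0)$, and so does $M_\varepsilon$ for small $\varepsilon$. Hence $M_\varepsilon(U)=M(0)$ for some $U\in\mathcal B$. For this $U$, Lemma \ref{bergman} shows that $T$ has index $k$ and nullity at least
$$k+n-\gamma=k+\frac n2+1.$$

For the last assertion, fix $\varepsilon$ and let $G_U^\delta$ be the Green operator on odd functions after removing discs of radius $\delta$. Functions in the form domain extend across the discs, by zero or harmonically, with uniformly controlled energy. So the forms $Q_U$ are uniformly coercive, provided $\mathcal B$ was chosen small enough.

Let $\delta_j\to0$, $U_j\to U$, and let $F_j\rightharpoonup F$ in $L^2$ be odd. The extensions of $G_{U_j}^{\delta_j}F_j$ are bounded in $H^1(\Sigma)$. Every weak limit solves $(-\Delta-U)u=F$ against odd test functions that vanish near the centres, and these test functions are dense. By Rellich's theorem the extensions converge to $G_UF$ in $L^2$. It follows that
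$$W_\varepsilon^{1/2}G_U^\delta W_\varepsilon^{1/2}\longrightarrow W_\varepsilon^{1/2}G_UW_\varepsilon^{1/2}$$
in operator norm, uniformly on $\mathcal B$. The Schur complements therefore converge uniformly, and the same degree argument applies for small $\delta$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\subsection*{Proof of Theorem \ref{main1}}

Let $X$ be the unit sphere in the space $E$ of odd ground states. By Lemma \ref{winding} it is partitioned into the symmetric sets
$$X_0=\{w_f=0\},\qquad X_b=\{w_f\neq0,\ \dim H_f=b\},\quad 1\leq b\leq\gamma.$$
The same lemma shows that these sets are locally closed, and that the pair $(H_f,w_f)$ is locally constant on $X_b$ for $b\geq1$.

Assign a sign to each pair $(H,w)$ with $w\neq0$, giving opposite signs to $(H,w)$ and $(H,-w)$. This defines a continuous map $X_b\to\{\pm1\}$ that changes sign with $f$. On $X_0$, Lemma \ref{phase} provides such a map with values in the unit circle of $\RR^2$.

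By Tietze's theorem and antisymmetrization, each of these maps extends without zeros to a symmetric open neighbourhood of its domain. Using a symmetric partition of unity, we assemble the extensions into an antipodal map
$$X\longrightarrow(\RR^2\oplus\RR^\gamma)\setminus\{0\}.$$
The Borsuk--Ulam theorem gives
$$\dim E\leq\gamma+2=\frac n2+1=\lceil\ell/2\rceil+1.$$

For sharpness, put $n=2\lceil h/2\rceil$ and apply Proposition \ref{construct} with $k=0$. Remove small discs about the points of $P$ and, if $h$ is even, about one further point. The remaining domain has $h+1$ boundary circles. Apply a M\"obius transformation that sends one centre to infinity, namely the further point if there is one.

We obtain a bounded plane domain with $h$ circular holes, each of flux $\frac12$. By conformal invariance, $V$ becomes a smooth potential on its closure, with index $0$ and nullity at least $\lceil h/2\rceil+1$. Zero is thus the lowest eigenvalue, and its multiplicity attains the bound. \qed

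\subsection*{Proof of Theorem \ref{main2}}

The lower bound follows from Proposition \ref{construct}, after a M\"obius transformation taking the given circle to the real line. The potential $U+W_\varepsilon$ vanishes near the branch points, so it comes from a smooth potential on $\SS^2$.

For the upper bound we show that every potential satisfies
\begin{equation}\label{goal}
\nul V\leq\ind V+n+1.
\end{equation}
Suppose not, and choose a counterexample $V$ whose index $k$ is least. Let $E$ be its space of null functions. Extend an inner product of $E$ to a complex bilinear form on $E_\CC=E\otimes\CC$, and put
$$Y=\big\{[u]\in\mathbb P(E_\CC):\ \langle u,u\rangle=0,\ \ \partial u(p)=0\text{ at every branch point }p\big\}.$$
Odd null functions vanish at the branch points, so each $\partial u(p)$ is a well-defined linear functional. Since $\dim E\geq k+n+2$, the projective algebraic set $Y$ contains a subvariety of dimension $k$. That subvariety has positive degree, so
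\begin{equation}\label{chern}
c_1(\mathcal O(1))^k\neq0\quad\text{in }H^{2k}(Y;\mathbb Z).
\end{equation}

For $[u]\in Y$, the functions $\re u$ and $\im u$ are linearly independent. Let $\omega_u$ be their stream function. The set $\Max\omega_u$ depends only on $[u]$.

By \eqref{jac}, no branch point is a simple maximum of $\omega_u$. There is no multiple maximum either, since Proposition \ref{reduce} would then give a counterexample of smaller index. So all the maxima are simple and lie away from the branch points. By Lemma \ref{extract}(1), they form at most $k$ orbits. In particular $k\geq1$.

For $x\in\Max\omega_u$ put $a_x(u)=(y\,\partial_zu)(x)$. This number is nonzero by \eqref{jac}, and it is the same at $x$ and at $\iota x$. Let $\mathcal C(u)$ be the set of complex polynomials $\sigma$ of degree less than $k$ such that
$$\re\frac{\sigma(z(x))}{a_x(u)}>0\qquad\text{for all }x\in\Max\omega_u.$$
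This set is convex and does not contain $0$. It is nonempty by Lagrange interpolation. Moreover $\mathcal C(tu)=t\,\mathcal C(u)$ for $t\in\CC\setminus\{0\}$.

If $\sigma\in\mathcal C(u)$, then $\sigma\in\mathcal C(u')$ for all $u'$ near $u$ with $[u']\in Y$. Indeed, every maximum $x'$ of $\omega_{u'}$ is close to a maximum of $\omega_u$. At $x'$ we have $\partial u'=\rho\,\partial(u'/\rho)$, and the right side is continuous in $(u',x')$.

Choose a linear functional $l$ with $l(u)=1$. Near $[u]$, the map $u'\mapsto l(u')\sigma$ is homogeneous of degree one and takes its values in $\mathcal C(u')$. By convexity, a partition of unity on $Y$ combines these local maps into a nowhere vanishing continuous section of $\mathcal O(1)^{\oplus k}$. The Euler class $c_1(\mathcal O(1))^k$ must then vanish, which contradicts \eqref{chern}. This proves \eqref{goal} and the theorem. \qed

\section*{Appendix}

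\begin{proof}[Proof of Lemma \ref{moutard}]
The entries of $\Phi$ and $S$ lie in the algebra $W^{2,p}$, so the following computations hold almost everywhere. Put
$$\Psi=R^{-1}\Phi,\qquad B=CR^{-1},\qquad \sigma=\tfrac12\log|\det R|.$$
The matrix $B$ is skew, because $C(I+SC)^{-1}=(I+CS)^{-1}C$. Hence $\Phi^TB\Phi=0$, and
$$d\sigma=\tfrac12\operatorname{tr}(B\,dS)={*d}\Phi^TB\Phi,\qquad dR\,\Psi=dS\,B\Phi=\Phi\,d\sigma.$$
Differentiating $\Phi=R\Psi$, we get
\begin{equation*}
d\Psi+\Psi\,d\sigma=R^{-1}d\Phi.\tag{A}
\end{equation*}

From $dB=-B\,dS\,B$ we obtain $\Phi^TdB=-d\sigma\,\Phi^TB$. Since ${*d}\sigma=\Phi^TB\,d\Phi$, it follows that
$$d\Phi^T\wedge B\,d\Phi=d{*d}\sigma+d\sigma\wedge{*d}\sigma.$$
We also have
$$dS\wedge B\,{*d}\Phi=\Phi\,(d\Phi^T\wedge B\,d\Phi)-d\sigma\wedge{*d}\Phi.$$
Apply $d*$ to (A), and use $d(R^{-1})=-R^{-1}dS\,B$ together with the last two identities. The result is
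$$\Delta\Psi+\langle d\Psi,d\sigma\rangle+\Psi\Delta\sigma=-V\Psi-(\Delta\sigma+|d\sigma|^2)\Psi+\langle d\sigma,d\Psi+\Psi\,d\sigma\rangle.$$
This simplifies to $\Delta\Psi+(V+2\Delta\sigma)\Psi=0$.

The matrix $S^C$ is skew, and by (A),
$$dS^C=R^{-1}dS\,(R^{-1})^T=\Psi\,{*d}\Psi^T-{*d}\Psi\,\Psi^T.$$
Note also that $I-S^CC=R^{-1}$.

Suppose that $\xi^T\Psi=0$ for a constant vector $\xi$. Then $\xi^TS^C$ is constant, and so is $\eta^T=\xi^TR^{-1}$. Now $\eta^T\Phi=0$ on an open set, so $\eta=0$ by unique continuation. Hence $\xi=0$, and the entries of $\Psi$ are linearly independent.

Finally, suppose that $R$ is invertible on all of $\Sigma$. Then $V^C$ is even and lies in $L^p$, and $\Psi$ is odd. Thus $\nul V^C\geq\nul V$. For the converse, complete $\Psi$ to a basis of null functions of $V^C$, and complete $S^C$ to a matrix of their stream functions. Transform by the matrix $(-C)\oplus0$. The new matrix $R$ is block triangular with diagonal blocks $R^{-1}$ and $I$, so the new potential is $V$. This gives $\nul V\geq\nul V^C$.
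\end{proof}

\end{document}
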